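\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newenvironment{pf}[1][Proof]{\noindent{\bf #1.} }{\hfill\rule{2mm}{3mm}\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\tww}{\operatorname{tww}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The maximum twin-width of large graphs\\ via Goodman's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tww(G)$ denote the twin-width of a graph $G$. Ahn, Hendrey, Kim and Oum (2022) showed that a Paley graph of order $n$ has twin-width $(n-1)/2$, and asked whether any graph of order $n$ has larger twin-width. The best general upper bound has been their estimate $n/2+O(\sqrt{n\ln n})$.

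We answer this question for all sufficiently large $n$: every graph $G$ of order $n$ satisfies $\tww(G)\le (n-1)/2$, with equality if and only if $G$ is a conference graph. We also show that the maximum twin-width of a graph of order $n$ is exactly $\lfloor n/2\rfloor-1$ when $n\in\{\nu-1,\nu+1,\nu+2,2\nu,2\nu+1\}$ and $\nu$ is the order of a sufficiently large conference graph.
\end{abstract}

\section{Introduction}

Two disjoint vertex sets of a graph $G$ are \emph{homogeneous} if either all or none of the possible edges between them are present. In a partition of $V(G)$, the \emph{red degree} of a part is the number of other parts that are not homogeneous to it. A \emph{contraction sequence} starts from the partition into singletons and merges two parts at a time until one part is left. The \emph{twin-width} $\tww(G)$ is the least $d$ for which some contraction sequence keeps all red degrees at most $d$. We write
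\[
w(n)=\max\{\tww(G):|V(G)|=n\}.
\]

Twin-width was introduced by Bonnet, Kim, Thomass\'e and Watrigant \cite{BKTW}, and has become a standard parameter in structural and algorithmic graph theory. The first general bounds on $w(n)$ are due to Ahn, Hendrey, Kim and Oum \cite{AHKO}, who proved that
\begin{equation}\label{eq:ahko}
w(n)<\frac12\left(n+\sqrt{n\ln n}+\sqrt n+2\ln n\right).
\end{equation}
They observed that every conference graph of order $n$ (see Definition~\ref{def:conf}) has twin-width at least $(n-1)/2$, and proved equality for Paley graphs. They left open whether some graph of order $n$ has twin-width at least $n/2$.

Later work has concerned special graphs. Schidler and Szeider \cite{SS} computed the twin-width of small graphs with SAT solvers, and Das \cite{Das} treated the question for six vertices. Ahn, Chakraborti, Hendrey, Kim and Oum \cite{ACHKO} showed that the random graph $G(n,1/2)$ falls short of $(n-1)/2$ by $\Omega(\sqrt{n\ln n})$. Heinrich, Ihringer, Ra{\ss}mann and Volk \cite{HIRV}, who also record the question as open, extended the result on Paley graphs to all self-complementary graphs that are vertex- and edge-transitive. We know of no improvement of \eqref{eq:ahko}, and of no determination of the twin-width of conference graphs that does not assume symmetry.

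Our main result settles the question for all large orders and identifies the graphs attaining the bound.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that the following holds for every graph $G$ of order $n\ge n_0$.

\medskip
(i) If $G$ is a conference graph, then $\tww(G)=(n-1)/2$.

\medskip
(ii) If $G$ is not a conference graph, then $\tww(G)\le\lfloor n/2\rfloor-1$.
\end{theorem}

The constant $n_0$ given by the proof is very large, and we make no claim about smaller orders. A conference graph of order $n$ exists exactly when a symmetric conference matrix of order $n+1$ does (see \cite[Lemma~2.2]{DL}), so the following is immediate.

\begin{corollary}\label{cor:matrix}
For $n\ge n_0$ we have $w(n)\le(n-1)/2$, with equality if and only if there is a symmetric conference matrix of order $n+1$.
\end{corollary}

Our starting point is the work of Dai and Lin \cite{DL} on book Ramsey numbers, which builds on that of Rousseau and Sheehan \cite{RS}. Dai and Lin read common-neighbor counts from inner products of the rows of a sign matrix, and they combine Goodman's identity \cite{Goodman} with integrality to force a hypothetical counterexample to be strongly regular. The cost of a first contraction is also a row inner product. The same argument shows that, unless $G$ is a conference graph, some first contraction creates red degree at most $n/2-1$.

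The difficulty is that about $n/2$ further contractions have to be made, and at the beginning there may be no room to lose even one unit. As in \cite{AHKO}, we contract disjoint pairs of vertices. The pairs there are taken in random order, which produces the term $\sqrt{n\ln n}$ in \eqref{eq:ahko}. We instead use a stability form of Goodman's identity to find initial contractions that lower each other's red degrees. A local form of the identity then lets us choose the later pairs one at a time, so that the available room grows linearly.

For the lower bound we follow the other half of \cite{DL}, and build new graphs from a given conference graph.

\begin{lemma}\label{lem:lower}
Suppose that there is a conference graph of order $\nu$, and let $n\in\{\nu-1,\nu+1,\nu+2,2\nu,2\nu+1\}$. Then $w(n)\ge\lfloor n/2\rfloor-1$.
\end{lemma}

This matches Theorem~\ref{thm:main}(ii), and gives infinitely many exact values in each residue class modulo $4$.

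\begin{corollary}\label{cor:exact}
Let $\nu>n_0$ be the order of a conference graph, for instance a prime power congruent to $1\pmod4$. Then
\[
w(\nu-1)=\frac{\nu-3}{2},\qquad w(\nu)=w(\nu+1)=w(\nu+2)=\frac{\nu-1}{2},
\]
and $w(2\nu)=w(2\nu+1)=\nu-1$.
\end{corollary}

Section~\ref{sec:prelim} expresses red degrees through the Seidel matrix and gives the form of Goodman's identity that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}, and Lemma~\ref{lem:lower} and Corollary~\ref{cor:exact} in Section~\ref{sec:lower}. Section~\ref{sec:concluding} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}

We begin with the extremal graphs, which are called PC-graphs in \cite{DL}.

\begin{definition}\label{def:conf}
A \emph{conference graph} of order $n\ge5$ is a regular graph of degree $(n-1)/2$ in which adjacent vertices have $(n-5)/4$ common neighbors and distinct nonadjacent vertices have $(n-1)/4$ common neighbors.
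\end{definition}

Its order is necessarily congruent to $1\pmod4$. Paley graphs are conference graphs, and Mathon \cite{Mathon} constructed examples whose order is not a prime power.

From now on $G$ is a graph with vertex set $V$, order $n$ and adjacency matrix $A$, and $S=J-I-2A$ is its \emph{Seidel matrix}. Thus $S$ is symmetric, with zeros on the diagonal and entries $\pm1$ elsewhere. We use $\|\cdot\|$ for the Euclidean norm and the associated operator norm, and $\one_X$ for the indicator vector of $X$, with $\one=\one_V$. Sums over $x\ne y$ run over ordered pairs. For $W\subseteq V$, put
\[
g_W(x,y)=\sum_{z\in W}S_{xz}S_{yz},\qquad g(x,y)=g_V(x,y)=(S^2)_{xy}.
\]

A \emph{pair} is a two-element subset $P=\{u,v\}$ of $V$, and we abbreviate $g_W(u,v)$ to $g_W(P)$. The \emph{type} of a vertex $x\notin P$ is
\[
\tau_P(x)=\tfrac12(S_{ux}+S_{vx})\in\{-1,0,1\}.
\]
We say that $x$ \emph{splits} $P$ if $\tau_P(x)=0$, and we let $D_P$ be the set of such vertices. The number $\omega_P(x)=S_{ux}S_{vx}$ equals $-1$ if $x$ splits $P$, and $1$ otherwise. Hence
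\begin{equation}\label{eq:split}
g_W(P)=|W\setminus P|-2|D_P\cap W|.
\end{equation}
If $P$ is the first pair to be merged, then its red degree is $|D_P|$. This gives the standard lower bound
\begin{equation}\label{eq:first}
\tww(G)\ge\min_P|D_P|=\frac n2-1-\frac12\max_Pg(P).
\end{equation}

For $X=W=V$, the next lemma is equivalent to
$\sum_P|D_P|=\sum_z d(z)(n-1-d(z))$, which is the count behind Goodman's identity. The averaging bound goes back to Erd\H os and R\'enyi \cite{ER}, and its case $W=V$ is \cite[Proposition~4.1]{AHKO}.

\begin{lemma}\label{lem:goodman}
For all $X,W\subseteq V$,
\begin{equation}\label{eq:goodman}
\sum_{\substack{x,y\in X\\x\ne y}}g_W(x,y)=\sum_{z\in W}\Big(\sum_{x\in X}S_{xz}\Big)^2-\sum_{x\in X}|W\setminus\{x\}|.
\end{equation}
In particular, if $|X|\ge2$, then the mean of $g_W$ over the pairs in $X$ is at least $-(n-1)/(|X|-1)$.
\end{lemma}

\begin{pf}
Expand the squares and use $g_W(x,x)=|W\setminus\{x\}|\le n-1$.
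\end{pf}

As in the proof of \cite[Theorem~1.2]{DL}, the case of equality is rigid.

\begin{lemma}\label{lem:rigid}
Let $n\ge5$. If $G$ is a conference graph, then $S^2=nI-J$, so $g(P)=-1$ for every pair $P$. Otherwise some pair has $g(P)\ge0$.
\end{lemma}

\begin{pf}
The graph $G$ is a conference graph if and only if $A\one=\frac{n-1}{2}\one$ and $A^2=\frac{n-1}{4}(J+I)-A$. On substituting $A=(J-I-S)/2$, these conditions become $S\one=0$ and $S^2=nI-J$.

Suppose that no pair has $g(P)\ge0$. By integrality, $g(P)\le-1$ for every pair. Then \eqref{eq:goodman} gives
\[
\|S\one\|^2=\sum_{x\ne y}\big(g(x,y)+1\big)\le0 .
\]
Thus $S\one=0$ and every summand vanishes, so $G$ is a conference graph.
\end{pf}

We next describe the effect of merging several pairs. A \emph{matching} $M$ is a set of disjoint pairs, which need not be edges of $G$. We write $R=R(M)$ for the set of uncovered vertices. The \emph{partition of $M$} consists of the pairs of $M$ and the singletons of $R$.

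\begin{definition}\label{def:slack}
Let $P$ be a pair with $P\in M$ or $P\subseteq R$. Let $h_M(P)$ be the number of pairs in $M\setminus\{P\}$ that are homogeneous to $P$. The \emph{slack} of $P$ is
\[
s_M(P)=\tfrac12g_R(P)+h_M(P).
\]
\end{definition}

Since $S$ has zero diagonal, adding $P$ itself to the matching changes neither $h_M(P)$ nor $s_M(P)$. For $i,j\in\{-1,0,1\}$, define
\[
b(i,j)=\begin{cases}1&\text{if }ij=1,\\0&\text{otherwise,}\end{cases}
\qquad
c(i,j)=\begin{cases}1&\text{if }i=j=0,\\-1&\text{if }ij=-1,\\0&\text{otherwise.}\end{cases}
\]
For disjoint pairs $P$ and $Q=\{x,y\}$, write $c(P,Q)=c(\tau_P(x),\tau_P(y))$, and define $b(P,Q)$ in the same way. Up to sign, the numbers $c(P,Q)$ are the increments used in \cite[Section~4]{AHKO}.

\begin{lemma}\label{lem:slack}
In the partition of $M$, a singleton has red degree at most $|M|$, and a pair $P\in M$ has red degree $n/2-1-s_M(P)$. Moreover,
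\begin{equation}\label{eq:increments}
h_M(P)=\sum_{Q\in M\setminus\{P\}}b(P,Q),\qquad
s_M(P)=\tfrac12g(P)+\sum_{Q\in M\setminus\{P\}}c(P,Q).
\end{equation}
\end{lemma}

\begin{pf}
Any two singletons are homogeneous, which gives the first assertion. The red degree of $P$ is $|D_P\cap R|+|M|-1-h_M(P)$. By \eqref{eq:split} and $|R|=n-2|M|$, this equals $n/2-1-s_M(P)$.

A pair $Q=\{x,y\}$ is homogeneous to $P$ exactly when $x$ and $y$ have the same nonzero type, which gives the formula for $h_M(P)$. Checking the possible types shows that
\[
b(P,Q)-\tfrac12\big(\omega_P(x)+\omega_P(y)\big)=c(P,Q).
\]
Summing over $Q\in M\setminus\{P\}$ gives the formula for $s_M(P)$.
\end{pf}

\begin{definition}\label{def:safe}
For a sequence $P_1,\dots,P_t$ of disjoint pairs, put $M_j=\{P_1,\dots,P_j\}$. The sequence is \emph{safe} if $s_{M_j}(P_i)\ge0$ whenever $i\le j\le t$. If $G$ is a conference graph, we only require $s_{M_j}(P_i)\ge-1/2$.
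\end{definition}

\section{The upper bound via Goodman's identity}\label{sec:upper}

We construct a short safe sequence in Subsection~\ref{sec:start}. Subsections~\ref{sec:select} and~\ref{sec:extend} extend it until it covers almost all vertices, and Subsection~\ref{sec:finish} completes the contraction sequence. Throughout this section,
\[
\eps=10^{-7}.
\]

\subsection{The first contractions}\label{sec:start}

We shall use the following counting lemma, of the kind familiar from the theory of quasirandom graphs \cite{CGW}.

\begin{lemma}\label{lem:cross}
Fix an integer $r\ge2$ and reals $\beta,B>0$, and let $n$ be sufficiently large. Suppose that $\|S\|\le Bn^{3/4}$, and let $F\subseteq V\times V$ have at least $\beta n^2$ elements. Then there are disjoint pairs $P_i=\{x_i,y_i\}$, $1\le i\le r$, such that $(x_i,y_i)\in F$ for all $i$ and $c(P_i,P_j)=1$ for all $i\ne j$.
\end{lemma}

\begin{pf}
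Consider the sum, over all $(x_1,y_1,\dots,x_r,y_r)\in V^{2r}$, of
\[
\prod_i\one_F(x_i,y_i)\prod_{i<j}(1+S_{x_ix_j})(1+S_{y_iy_j})(1-S_{x_iy_j})(1-S_{y_ix_j}),
\]
and expand the second product. The constant term contributes $|F|^r\ge\beta^rn^{2r}$. Every other term contains a factor $S_{zz'}$, where $z,z'$ are two of the variables and no other factor involves both of them. When the remaining variables are fixed, the sum over $z,z'$ has the form $f^{\mathsf T}Sf'$, where the entries of $f$ and $f'$ lie in $[-1,1]$. Its absolute value is at most $n\|S\|$, so the term contributes $O(n^{2r-1/4})$.

Tuples with a repeated vertex contribute $O(n^{2r-1})$ to the original sum. Hence some tuple of distinct vertices has a nonzero summand. For this tuple, $(x_i,y_i)\in F$, $S_{x_ix_j}=S_{y_iy_j}=1$ and $S_{x_iy_j}=-1$ for all $i\ne j$. Thus both vertices of $P_j$ split $P_i$.
\end{pf}

The next lemma produces pairs whose slack is comparable with the largest inner product still available. It is the only step of the construction in which conference graphs behave differently from other graphs.

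\begin{lemma}\label{lem:start}
Fix an integer $T\ge3$, and let $n$ be sufficiently large. Then there are a safe sequence $P_1,\dots,P_k$ with $T\le k\le\eps^4n$ and a set $Z\subseteq V$ with $|Z|\le2T$ such that

\medskip
(i) $s_{M_k}(P_i)\ge k/2$ for every $i\le k$;

\medskip
(ii) $g(P)\le2\eps^{-4}k$ for every pair $P\subseteq R(M_k)\setminus Z$.
\end{lemma}

\begin{pf}
Choose pairs $Q_1,Q_2,\dots$ greedily, so that $Q_i$ maximizes $g$ among the pairs disjoint from $Q_1,\dots,Q_{i-1}$. Then $g(Q_1)\ge g(Q_2)\ge\cdots$.

\medskip
\noindent\textbf{Case 1: $g(Q_T)\ge4T$.}

\medskip
Let $k$ be the largest integer with $k\le\eps^4n$ and $g(Q_k)\ge4k$. Then $k\ge T$. Take $P_i=Q_i$ and $Z=\emptyset$. By \eqref{eq:increments}, $s_{M_j}(P_i)\ge2k-(k-1)>k$ for $i\le j\le k$, so the sequence is safe and (i) holds.

Let $P\subseteq R(M_k)$ be a pair. If $k+1\le\eps^4n$, then $g(P)\le g(Q_{k+1})<4(k+1)$. Otherwise $g(P)\le n<\eps^{-4}(k+1)$. Either bound implies (ii).

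\medskip
\noindent\textbf{Case 2: $g(Q_T)<4T$.}

\medskip
Put $Z=Q_1\cup\dots\cup Q_{T-1}$ and $U=V\setminus Z$. Every pair $P\subseteq U$ has $g(P)+1\le4T$. We shall take $k=T$, so (ii) holds however the $P_i$ are chosen.

Let $F_+$ and $F_-$ be the sets of ordered pairs of distinct vertices of $U$ with $g\ge0$ and $g\le-2$, respectively. By integrality, all other pairs in $U$ have $g=-1$. Identity \eqref{eq:goodman} with $X=U$ and $W=V$ gives
\[
\sum_{(x,y)\in F_+\cup F_-}\big(g(x,y)+1\big)=\|S\one_U\|^2-|U||Z|.
\]
We obtain the following stability form of Lemma~\ref{lem:rigid}:
\begin{equation}\label{eq:stability}
\|S\one_U\|^2+\sum_{(x,y)\in F_-}|g(x,y)+1|\le4T|F_+|+2Tn.
\end{equation}

In particular, the sum of $|g(x,y)|$ over distinct $x,y\in U$ is $O(Tn^2)$. The matrix $S^2$ has only $O(Tn)$ other entries, and all of its entries have absolute value at most $n$. Therefore
\[
\|S\|^4\le\operatorname{tr}S^4=\sum_{x,y\in V}g(x,y)^2=O(Tn^3),
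\]
and Lemma~\ref{lem:cross} is applicable.

If $|F_+|\ge10^{-5}n^2/T$, apply that lemma with $F=F_+$ and $r=T$. The resulting pairs satisfy $s_{M_j}(P_i)=g(P_i)/2+j-1\ge j-1$ for $i\le j\le T$, and we are done.

We may therefore assume that $|F_+|<10^{-5}n^2/T$. For large $n$, \eqref{eq:stability} yields
\[
\|S\one_U\|^2+|F_-|\le5\cdot10^{-5}n^2 .
\]
Hence the row sum $\rho_z=(S\one)_z$ satisfies $|\rho_z|\le\|S\one_U\|+2T\le n/100$ for every $z\in V$, including the vertices of $Z$.

Take $P_1=Q_1=\{u,v\}$. By Lemma~\ref{lem:rigid}, $g(P_1)=-1$ if $G$ is a conference graph, and $g(P_1)\ge0$ otherwise. Divide $V\setminus P_1$ into four classes $V_{++},V_{+-},V_{-+},V_{--}$ according to the signs of $S_{ux}$ and $S_{vx}$. Then $D_{P_1}=V_{+-}\cup V_{-+}$, and
\[
|V_{+-}|-|V_{-+}|=\frac{\rho_u-\rho_v}{2},\qquad
|V_{++}|-|V_{--}|=\frac{\rho_u+\rho_v}{2}-S_{uv}.
\]
Set
\[
(X,X')=\begin{cases}(V_{+-}\cap U,\;V_{-+}\cap U)&\text{if }|D_{P_1}|\ge n/4,\\
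(V_{++}\cap U,\;V_{--}\cap U)&\text{if }|D_{P_1}|<n/4.\end{cases}
\]
In both cases $|X|,|X'|\ge n/10$, so $F=(X\times X')\setminus F_-$ has at least $n^2/200$ elements. Let $P_2,\dots,P_T$ be the pairs given by Lemma~\ref{lem:cross} for this $F$ and $r=T-1$.

For $i\ge2$ we have $g(P_i)\ge-1$. Both $u$ and $v$ split $P_i$, so $c(P_i,P_1)=1$. Consequently
\[
s_{M_j}(P_i)\ge-\tfrac12+(j-1)>0\qquad(2\le i\le j\le T).
\]
If $|D_{P_1}|\ge n/4$, then $c(P_1,P_i)=1$ for all $i\ge2$, and $s_{M_j}(P_1)=g(P_1)/2+j-1$. If $|D_{P_1}|<n/4$, then $g(P_1)>n/2-2$, and $s_{M_j}(P_1)>n/4-T\ge T$ for all $j\le T$. Thus the sequence is safe, and all its final slacks are at least $T-3/2\ge T/2$.
\end{pf}

\subsection{Choosing one pair}\label{sec:select}

Each later pair has to meet four requirements. Averaging handles any one of them, and the purpose of this subsection is to meet them simultaneously. A problem of the same kind is solved, by different means, in the geometric lemma of Balister et al.\ \cite{BBC}. We use an energy argument in the spirit of Frieze and Kannan \cite{FK}.

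\begin{definition}\label{def:kernel}
A \emph{ternary kernel} on a finite set $X$ is a convex combination of functions of the form $(x,y)\mapsto f(\tau(x),\tau(y))$, where $\tau:X\to\{-1,0,1\}$ and $f:\{-1,0,1\}^2\to[-1,1]$. For a ternary kernel $K$ and a nonempty set $Y\subseteq X$, let $\E_YK$ be the mean of $K$ over $Y\times Y$, including the diagonal.
\end{definition}

\begin{lemma}\label{lem:select}
For all $\sigma,C>0$ there is $T_0=T_0(\sigma,C)$ with the following property. Let $T_0\le t\le n$, and let $X,W\subseteq V$ be such that $|X|\ge\sigma n$ and $g_W(P)\le Ct$ for every pair $P\subseteq X$. Let $K_1,K_2,K_3$ be ternary kernels on $X$. Then there are a set $Y\subseteq X$ and distinct $x,y\in Y$ such that
\[
g_W(x,y)\ge-\eps t\quad\text{and}\quad K_i(x,y)\ge\E_YK_i-\eps\quad(i=1,2,3).
\]
\end{lemma}

\begin{pf}
Put
\[
p_0=\frac{\eps}{2(C+\eps)},\qquad\theta=\frac{\eps p_0}{200},\qquad
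\gamma=\sigma e^{-1/\theta^2},\qquad T_0=\frac{4}{\gamma\eps}.
\]
For a ternary kernel $\sum_j\phi_jf_j(\tau_j(x),\tau_j(y))$, assign to $x$ the unit vector whose $(j,a)$-coordinate is $\sqrt{\phi_j}$ if $\tau_j(x)=a$, and $0$ otherwise. The kernel is a bilinear form in these vectors. Its matrix is block diagonal with $3\times3$ blocks $f_j$, and so has norm at most $3$. Concatenating the vectors of the three kernels and dividing by $\sqrt3$, we obtain unit vectors $v_x$ and matrices $B_i$ with
\[
K_i(x,y)=\langle v_x,B_iv_y\rangle,\qquad\|B_i\|\le9.
\]

For a nonempty $Y\subseteq X$, let $v_Y$ be the mean of the $v_x$ over $x\in Y$. Choose $Y$ to maximize
\[
\|v_Y\|^2+\theta^2\ln\frac{|Y|}{|X|}.
\]
Comparison with $X$ shows that $\theta^2\ln(|Y|/|X|)\ge-1$. Hence $|Y|\ge\gamma n\ge4$.

Suppose that $Y$ is divided into nonempty sets $Y_1,Y_2$ of relative sizes $q_1,q_2$. Maximality gives $\|v_{Y_j}\|^2\le\|v_Y\|^2+\theta^2\ln(1/q_j)$, and therefore
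\[
\sum_{j=1}^2q_j\|v_{Y_j}-v_Y\|^2=\sum_{j=1}^2q_j\|v_{Y_j}\|^2-\|v_Y\|^2\le\theta^2\ln2\le\theta^2 .
\]
Given a vector $u$, divide $Y$ according to whether $\langle v_x-v_Y,u\rangle\ge0$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:direction}
\frac1{|Y|}\sum_{x\in Y}|\langle v_x-v_Y,u\rangle|
=\sum_{j=1}^2q_j|\langle v_{Y_j}-v_Y,u\rangle|\le\theta\|u\|.
\end{equation}
(If one of the two sets is empty, the left-hand side is $0$.) Since
\[
K_i(x,y)-\E_YK_i=\langle v_x-v_Y,B_iv_y\rangle+\langle v_y-v_Y,B_i^{\mathsf T}v_Y\rangle,
\]
two applications of \eqref{eq:direction} show that $|K_i-\E_YK_i|$ has mean at most $18\theta$ over $Y\times Y$.

Now choose distinct $x,y\in Y$ uniformly at random. Excluding the diagonal at most doubles any probability. By Markov's inequality, the probability that $K_i(x,y)<\E_YK_i-\eps$ for some $i$ is at most $108\theta/\eps<p_0$.

On the other hand, Lemma~\ref{lem:goodman} shows that $g_W(x,y)$ has expectation at least $-2/\gamma\ge-\eps t/2$. If $p$ is the probability that $g_W(x,y)\ge-\eps t$, then
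\[
-\eps t/2\le pCt-(1-p)\eps t,
\]
so $p\ge p_0$. Some choice of $x,y$ therefore meets all four requirements.
\end{pf}

\subsection{Extending the matching}\label{sec:extend}

We first explain why slack tends to grow. Let $P$ be a pair and let $Y$ be a nonempty set disjoint from $P$. Let $p_-,p_0,p_+$ be the proportions of the three types in $Y$, and let $\mu=1-2p_0$ be the mean of $\omega_P$ on $Y$. For independent uniform $x,y\in Y$,
\begin{align}
\E\,b(\tau_P(x),\tau_P(y))&=p_+^2+p_-^2\ge\frac{(1-p_0)^2}{2}\ge\frac18+\frac\mu4,\label{eq:drift-b}\\
\E\,c(\tau_P(x),\tau_P(y))&=p_0^2-2p_+p_-\ge p_0^2-\frac{(1-p_0)^2}{2}\ge\frac18-\frac{3\mu}4.\label{eq:drift-c}
\end{align}
In each line the last inequality discards a term $\mu^2/8$. We exploit the constant $1/8$ through exponential weights, as in the method of Erd\H os and Selfridge \cite{ES}.

\begin{lemma}\label{lem:extend}
If $n$ is sufficiently large, then there is a safe sequence $P_1,\dots,P_t$ such that $2\le n-2t\le\eps^3n$ and $h_{M_t}(P_i)\ge\eps t/2$ for every $i\le t$.
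\end{lemma}

\begin{pf}
Put $\lambda=1/50$ and $\sigma=\eps^3/40$. Fix an integer $T\ge\max\{200,T_0(\sigma,3\eps^{-4})\}$ so large that every $k\ge T$ satisfies
\begin{equation}\label{eq:T}
4ke^{-\lambda k/200}\le e^{-2\lambda\eps k},\qquad
0.96^{k/200}\le\frac{\eps^3}{100},\qquad
2e^{-2\lambda\eps k}\le\frac{\lambda^2}{2}.
\end{equation}
Let $n$ be large in terms of $T$, and take $P_1,\dots,P_k$ and $Z$ from Lemma~\ref{lem:start}. We append pairs one at a time.

When the matching is $M_t$, write $R=R(M_t)$, $m=|R|$, $s_t=s_{M_t}$ and $h_t=h_{M_t}$. For $z\in R$, let $a_t(z)$ be the number of pairs of $M_t$ that $z$ does not split. We keep track of two potentials,
\[
\Psi_t=\sum_{z\in R}2^{-a_t(z)},\qquad
\Phi_t=\sum_{P\in M_t}\left(e^{-\lambda s_t(P)}+e^{-\lambda(h_t(P)+k)}\right).
\]

\medskip
\noindent\textbf{Claim.} \emph{Let $t\ge k$ and $\alpha>0$. Suppose that $X\subseteq R\setminus Z$ has at least $\sigma n$ vertices and that $a_t(x)\ge\alpha t$ on $X$. Let $K$ be a ternary kernel on $X$. Then there are $Y\subseteq X$ and a choice of $P_{t+1}=\{x,y\}\subseteq Y$ such that}
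\begin{gather}
\Psi_{t+1}\le\tfrac45\Psi_t,\label{eq:psi}\\
\min\{s_{t+1}(P_{t+1}),\,h_{t+1}(P_{t+1})\}\ge(\alpha^2/2-2\eps)t,\label{eq:birth}\\
K(x,y)\ge\E_YK-\eps.\label{eq:kernel}
\end{gather}

To prove this, note that every pair $P\subseteq X$ has $g_R(P)\le g(P)+2t\le3\eps^{-4}t$, by Lemma~\ref{lem:start}(ii). Apply Lemma~\ref{lem:select} with $W=R$, $K_3=K$ and
\[
K_1(x,y)=\frac1{\Psi_t}\sum_{z\in R}2^{-a_t(z)}S_{zx}S_{zy},\qquad
K_2(x,y)=\frac1t\sum_{P\in M_t}b(\tau_P(x),\tau_P(y)).
\]
This gives $Y$, $x$ and $y$ satisfying \eqref{eq:kernel}.

The mean $\E_YK_1$ is a nonnegative combination of squares, so $K_1(x,y)\ge-\eps$. When $\{x,y\}$ is added, the terms of $\Psi_t$ indexed by $x$ and $y$ disappear, and the term indexed by any other $z$ is multiplied by $(3-S_{zx}S_{zy})/4$. Thus $\Psi_{t+1}\le\frac14(3-K_1(x,y))\Psi_t$, which proves \eqref{eq:psi}.

Let $\pi_P$ be the proportion of vertices of $Y$ that do not split $P$. The mean of $\pi_P$ over $P\in M_t$ equals the mean of $a_t/t$ on $Y$, which is at least $\alpha$. By the first inequality in \eqref{eq:drift-b} and convexity,
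\[
\E_YK_2\ge\frac1{2t}\sum_{P\in M_t}\pi_P^2\ge\frac{\alpha^2}2 .
\]
Hence $h_{t+1}(P_{t+1})=tK_2(x,y)\ge(\alpha^2/2-\eps)t$. Together with $g_R(x,y)\ge-\eps t$, this gives \eqref{eq:birth} and proves the claim.

Every new pair will be chosen by the claim. Since $\Psi_k\le n$, we shall always have
\begin{equation}\label{eq:psi-total}
\Psi_t\le(4/5)^{t-k}n .
\end{equation}

\medskip
\noindent\textbf{Stage 1: From $M_k$ to $M_{t_1}$, where $t_1=k+\lceil k/200\rceil$.}

\medskip
In this stage we spend part of the initial slack in order to make $\Psi_t$ small. We show inductively that all slacks remain at least $k/200$.

Let $k\le t<t_1$. Then $t\le2\eps^4n\le m/10$. Each $P\in M_t$ has nonnegative slack, so $g_R(P)\ge-2h_t(P)\ge-2t$. By \eqref{eq:split}, at least $m/2-t\ge2m/5$ vertices of $R$ do not split $P$. Thus $a_t$ has mean at least $2t/5$ on $R$. Since $a_t\le t$, at least $m/5$ vertices of $R$ have $a_t\ge t/5$.

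Let $X$ consist of those of them that lie outside $Z$, so that $|X|\ge m/5-2T\ge\sigma n$. Apply the claim with $\alpha=1/5$ and $K=0$. By \eqref{eq:birth}, the new pair has slack at least $k/100$. By \eqref{eq:increments} it loses at most $1$ in each later step, and fewer than $k/200$ steps of this stage remain. The first $k$ pairs keep slack at least $k/2-\lceil k/200\rceil\ge k/200$. This completes the induction.

As $t_1\le2k$, the first inequality in \eqref{eq:T} now shows that
\begin{equation}\label{eq:phi}
\Phi_t\le e^{-\lambda\eps t}
\end{equation}
holds for $t=t_1$.

\medskip
\noindent\textbf{Stage 2: From $M_{t_1}$ until $m\le\eps^3n$.}

\medskip
Suppose that $t\ge t_1$, that $m>\eps^3n$, and that \eqref{eq:phi} holds. We choose $P_{t+1}$ so as to preserve \eqref{eq:phi}. For $P\in M_t$, put
\[
\phi_P=e^{-\lambda s_t(P)}/\Phi_t,\qquad\phi'_P=e^{-\lambda(h_t(P)+k)}/\Phi_t .
\]
These $2t$ weights sum to $1$. For $x,y\in R$, define
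\begin{align*}
K(x,y)&=\sum_{P\in M_t}\Big(\phi_P\,c(\tau_P(x),\tau_P(y))+\phi'_P\,b(\tau_P(x),\tau_P(y))\Big),\\
L(x)&=\frac18+\frac14\sum_{P\in M_t}(\phi'_P-3\phi_P)\,\omega_P(x).
\end{align*}
Then $K$ is a ternary kernel and $L\le1$. By \eqref{eq:drift-b} and \eqref{eq:drift-c}, every nonempty $Y\subseteq R$ satisfies
\begin{equation}\label{eq:KL}
\E_YK\ge\frac1{|Y|}\sum_{x\in Y}L(x).
\end{equation}

We next show that $L$ is bounded away from zero on many vertices. Its mean on $R$ is
\[
\frac18+\frac14\sum_{P\in M_t}(\phi'_P-3\phi_P)\frac{g_R(P)}{m},
\qquad\text{where}\quad\frac{\phi'_P}{\phi_P}=e^{\lambda(g_R(P)/2-k)}.
\]
If $g_R(P)\le0$, then $\phi'_P\le\phi_P$. If $g_R(P)\ge3k$, then $\phi'_P\ge e^{k/100}\phi_P\ge3\phi_P$. In both cases the summand is nonnegative. In the remaining case $0<g_R(P)/m<3k/m\le3\eps$, and the summand is at least $-9\eps\phi_P$. The mean of $L$ is therefore at least $1/8-9\eps/4\ge1/10$. It follows that at least $m/20$ vertices of $R$ have $L(x)\ge1/20$.

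Put $j=t-k$. Then $j\ge k/200$, so $t\le201j$ and $j/4\ge t/1000$. By \eqref{eq:psi-total} and \eqref{eq:T}, the number of vertices of $R$ with $a_t(x)<t/1000$ is at most
\[
2^{j/4}\Psi_t\le0.96^jn\le\eps^3n/100 .
\]
Consequently the set
\[
X=\{x\in R\setminus Z:\ L(x)\ge1/20,\ a_t(x)\ge t/1000\}
\]
has at least $\eps^3n/20-\eps^3n/100-2T\ge\sigma n$ vertices.

Apply the claim to $X$ and $K$ with $\alpha=10^{-3}$, for which $\alpha^2/2-2\eps=3\eps$. By \eqref{eq:birth}, the new pair $\{x,y\}$ contributes at most $2e^{-3\lambda\eps t}$ to $\Phi_{t+1}$. By \eqref{eq:kernel} and \eqref{eq:KL}, it satisfies $K(x,y)\ge1/20-\eps\ge2\lambda$. Using \eqref{eq:increments}, the inequality $e^{-\lambda u}\le1-\lambda u+\lambda^2$ for $|u|\le1$, and \eqref{eq:T}, we obtain
\begin{align*}
\Phi_{t+1}&\le\big(1-\lambda K(x,y)+\lambda^2\big)\Phi_t+2e^{-3\lambda\eps t}\\
&\le\big(1-\lambda^2+2e^{-2\lambda\eps t}\big)e^{-\lambda\eps t}
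\le\big(1-\lambda^2/2\big)e^{-\lambda\eps t}\le e^{-\lambda\eps(t+1)}.
\end{align*}
Thus \eqref{eq:phi} is preserved.

Stop at the first $t$ for which $m\le\eps^3n$; then $m>\eps^3n-2\ge2$. At every step of Stage 2, \eqref{eq:phi} gives $s_t(P)\ge\eps t$ and $h_t(P)\ge\eps t-k$ for all $P\in M_t$. Hence the whole sequence is safe. At the end $t\ge n/3$, so $k\le\eps^4n\le\eps t/2$, and the bound on $h_t$ follows.
\end{pf}

\subsection{Completing the contraction sequence}\label{sec:finish}

We have no control over the vertices that are still uncovered. We therefore leave them as singletons and merge some of the pairs with each other.

\medskip
\begin{pf}[Proof of Theorem~\ref{thm:main}]
Let $d=(n-1)/2$ if $G$ is a conference graph, and $d=n/2-1$ otherwise. The lower bound in (i) follows from \eqref{eq:first} and Lemma~\ref{lem:rigid}. Since twin-width is an integer, it remains to prove that $\tww(G)\le d$.

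Take $P_1,\dots,P_t$ from Lemma~\ref{lem:extend}, and put $M=M_t$ and $m=n-2t$. Then $n/3\le t\le n/2-1$. Merge the two vertices of each $P_i$, in order. By Lemma~\ref{lem:slack} and safety, no red degree exceeds $d$ during these steps.

For $P\in M$, let
\[
H(P)=\{(Q,\eta)\in M\times\{\pm1\}:\ S_{xy}=\eta\text{ for all }x\in P,\ y\in Q\}.
\]
This is a subset of a set of size $2t$, and $|H(P)|=h_M(P)\ge\eps t/2\ge3m$. Among any $q=6/\eps$ pairs of $M$ there are two, $P$ and $P'$, with $|H(P)\cap H(P')|\ge3m$. Indeed, otherwise the union of the $q$ sets would have size at least
\[
q\cdot\frac{\eps t}{2}-\binom q2\cdot3m\ge3t-54\eps n>2t .
\]
For such $P$ and $P'$, the set $P\cup P'$ is homogeneous to at least $3m$ pairs of $M\setminus\{P,P'\}$.

Let $r=\lceil m/2\rceil$. Since $t-2r\ge q$ for large $n$, we can greedily choose $r$ disjoint couples $\{P,P'\}$ of this kind. Merge the two members of each couple, one couple at a time. Only $2r\le2m$ pairs of $M$ take part. At every step, each part with at least two vertices is therefore homogeneous to at least $m$ other parts, namely pairs of $M$ that do not take part. There are at most $t+m$ parts, so its red degree is at most $t-1$. A singleton has red degree at most $t$. Both bounds are at most $d$.

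The number of parts is now $t+m-r=\lfloor n/2\rfloor$. However the sequence is continued, all later red degrees are at most $\lfloor n/2\rfloor-1\le d$. Hence $\tww(G)\le d$.
\end{pf}

\section{Lower bounds via conference graphs}\label{sec:lower}

Like the four-block graph in \cite[Section~3]{DL}, the graph of order $2\nu$ below has all its blocks in the matrix algebra of one conference graph, so the square of its matrix can be computed block by block. When the input is a Paley graph, it is essentially the two-block coloring that Wesley \cite{Wesley} used for books.

\medskip
\begin{pf}[Proof of Lemma~\ref{lem:lower}]
Let $G_0$ be a conference graph of order $\nu$, with Seidel matrix $S_0$. By Lemma~\ref{lem:rigid} and \eqref{eq:split}, every pair in $G_0$ is split by exactly $(\nu-1)/2$ vertices. After one vertex is deleted, every pair is still split by at least $(\nu-3)/2$ vertices. Thus \eqref{eq:first} gives
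\[
w(\nu)\ge\frac{\nu-1}{2},\qquad w(\nu-1)\ge\frac{\nu-3}{2}.
\]
Twin-width does not increase on passing to an induced subgraph \cite{BKTW}, so $w$ is nondecreasing. Hence $w(\nu+2)\ge w(\nu+1)\ge(\nu-1)/2$.

Next consider
\[
S=\begin{pmatrix}S_0&S_0+I\\S_0+I&-S_0\end{pmatrix},
\]
which is the Seidel matrix of a graph of order $2\nu$. The off-diagonal blocks of $S^2$ vanish. Since $S_0^2=\nu I-J$, both diagonal blocks equal
\[
S_0^2+(S_0+I)^2=(2\nu+1)I-2J+2S_0 .
\]
So $g(P)\in\{0,-4\}$ for every pair $P$, and \eqref{eq:first} gives $w(2\nu+1)\ge w(2\nu)\ge\nu-1$. As $\nu$ is odd, the bound obtained is $\lfloor n/2\rfloor-1$ for each of the five values of $n$.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{cor:exact}]
Theorem~\ref{thm:main} gives $w(\nu)=(\nu-1)/2$. Since $\nu\equiv1\pmod4$, none of $\nu-1$, $\nu+1$, $\nu+2$, $2\nu$ and $2\nu+1$ is congruent to $1\pmod4$, so none of them is the order of a conference graph. For these orders Theorem~\ref{thm:main}(ii) gives $w(n)\le\lfloor n/2\rfloor-1$, and Lemma~\ref{lem:lower} gives equality.
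\end{pf}

\section{Concluding remarks}\label{sec:concluding}

Theorem~\ref{thm:main} shows that at most finitely many graphs $G$ have $\tww(G)\ge|V(G)|/2$, and that large Paley graphs have the maximum twin-width for their order. Two questions remain. Does the theorem hold for every $n\ge5$? Our argument cannot reach small orders, because of the losses in Lemmas~\ref{lem:cross} and~\ref{lem:select}. Is $w(n)\ge\lfloor n/2\rfloor-1$ for every $n$? If so, then by Corollary~\ref{cor:matrix} the determination of $w(n)$ for large $n$ would be equivalent to the existence problem for symmetric conference matrices.

\section*{Declaration on the use of AI}
The results and the text of this paper were produced by an AI model. No proof depends on machine computation.

\end{document}
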